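\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\DD}{\mathrm D}
\allowdisplaybreaks

\title{Global asymptotic stability of partially congested fronts\\ in a one-dimensional Navier-Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier-Stokes equations with the singular pressure $\ep(v-1)^{-\gamma}$, $\gamma\ge1$, and the viscous shock that joins a nearly congested state to a free state. Dalibard and Perrin proved that this front attracts zero-mass perturbations whose size is a positive power of $\ep$. We remove both restrictions. For $\ep$ below a threshold that does not depend on the data, every global solution issued from an $H^1$ perturbation, however large, converges uniformly to the front up to a sublinear shift. All these solutions are global if $\gamma\ge3$, or if $\gamma\ge5/3$ and $\p_xv_0\in L^4$.
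\end{abstract}

\section{Introduction}

We consider the barotropic Navier-Stokes equations in Lagrangian mass coordinates $(t,x)\in\R_+\times\R$,
\begin{equation}\label{NS}
\p_tv-\p_xu=0,\qquad \p_tu+\p_xp(v)=\mu\,\p_x\Big(\frac{\p_xu}{v}\Big),
\end{equation}
for the specific volume $v$ and the velocity $u$, with a constant viscosity $\mu>0$ and the pressure
\[
p(v)=\frac{\ep}{(v-1)^\gamma}.
\]
The singularity at $v=1$ models a maximal packing constraint. As $\ep\to0$, system \eqref{NS} approximates a model in which a pressureless free phase coexists with an incompressible congested phase \cite{BPZ}. Fix $v_+>1$ and $u_-\in\R$, and set
\[
v_-=1+\ep^{1/\gamma},\qquad s=\Big(\frac{1-p(v_+)}{v_+-v_-}\Big)^{1/2},\qquad u_+=u_--s(v_+-v_-).
\]
The states $U_\pm=(v_\pm,u_\pm)$ are joined by a traveling wave $\fU(x-st)=(\fv,\fu)(x-st)$, unique up to translation, with $\fv$ increasing \cite{DP1}. This is the \emph{partially congested front}. It is a strong shock: its amplitude and speed are of order one, while the sound speed is of order $\ep^{1/2}$ ahead of it and $\ep^{-1/(2\gamma)}$ behind it.

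\medskip
Dalibard and Perrin \cite{DP1} (see also \cite{DP2}) proved that the front is asymptotically stable for small $\ep$, under two conditions. The perturbation must have zero mass, and its primitive must be of size $\ep^{5/(2\gamma)}$ in a weighted $H^2$ norm. In particular $|v-\fv|$ stays below $\ep^{1/\gamma}$, so that no congested zone can appear or open up. In \cite{DP3} they treated the limit model $\ep=0$, for small perturbations located in the free zone.

For the usual pressure laws, the stability of viscous shocks under small zero-mass perturbations goes back to Matsumura and Nishihara \cite{MN}, and Vasseur and Yao \cite{VY} obtained it for all amplitudes. Mascia and Zumbrun \cite{MZ} allow small integrable perturbations of any mass, provided the shock is spectrally stable; see \cite{HLZ} for large Mach numbers. Small $H^1$ perturbations of weak shocks are covered by \cite{KVW}.

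The results we know for large perturbations concern weak shocks. Kang and Vasseur \cite{KV} proved a contraction property for a weighted relative entropy, up to a shift, when the viscosity is degenerate. Blochas and Cheng \cite{BC} showed that this contraction fails for strong shocks, with weights of the same type. For constant viscosity, Zhang and Zhao \cite{ZZ} recently proved convergence to a shifted shock for large $H^1$ data, when the shock strength is below a threshold that depends on the size of the data. To our knowledge, no fixed shock of the equations with constant viscosity was known to attract all its $H^1$ perturbations. We show that the partially congested front does.

\subsection*{Main results}

We write $U=(v,u)$ and only assume that the initial datum $U_0=(v_0,u_0)$ satisfies
\begin{equation}\label{data}
U_0-\fU\in H^1(\R)^2,\qquad v_0>1.
\end{equation}
A \emph{strong solution} on $[0,T)$ is a solution with $v>1$, $U-\fU\in\mathcal C([0,T);H^1)$ and $\p_x^2u\in L^2_{\rm loc}([0,T);L^2)$. We use the classical local theory (see \cite{Ka,MN}). There is a unique maximal strong solution, defined on an interval $[0,T^*)$. It can be continued past a finite time as long as $v$ stays in a compact subset of $(1,\infty)$ and $\|v-\fv\|_{H^1}+\|u-\fu\|_{L^2}$ stays bounded.

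In both theorems, $\gamma\ge1$, $\mu>0$ and $0<\ep<\ep_0$, where \emph{$\ep_0$ depends only on $\gamma$ and $v_+$}.

\begin{thm}[Global strong solutions]\label{thm:ex}
Assume \eqref{data}. If $T^*<\infty$, then $\inf_{[0,T^*)\times\R}v=1$. Moreover $T^*=\infty$ if $\gamma\ge3$, or if $\gamma\ge5/3$ and $\p_xv_0\in L^4(\R)$.
\end{thm}

\begin{thm}[Global asymptotic stability of the front]\label{thm:main}
Assume \eqref{data} and $T^*=\infty$. There is a Lipschitz function $Y$, with $Y'(t)\to0$ as $t\to\infty$, such that $U(t)-\fU(\cdot-st-Y(t))$ is bounded in $L^2(\R)$ uniformly in $t$, and
\[
\sup_{x\in\R}\big|U(t,x)-\fU(x-st-Y(t))\big|\underset{t\to\infty}{\longrightarrow}0.
\]
\end{thm}

\begin{rem}
There is no assumption of smallness, zero mass or integrability. The datum may contain any number of congested blocks and cavities, with arbitrarily large velocities and pressures. The data of \cite{DP1} satisfy $v_0-\fv\in H^2$, and hence $\p_xv_0\in L^4$.
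\end{rem}

\begin{rem}
For $1\le\gamma<5/3$ we do not exclude that a large solution reaches $v=1$ in finite time. For its small zero-mass data, \cite{DP1} also covers $0<\gamma<1$ and shows that no shift is needed. We do not treat $\gamma<1$, we do not identify the shift, and we make no claim about the limit model.
\end{rem}

The proof cuts space-time along a curve, the \emph{interface}, which follows the place where $v-v_-$ is slightly larger than $\ep^{1/\gamma}$. Ahead of it the pressure is small, and we measure the solution by two quantities $z,y$ that vanish on every translate of the front. Behind it we use the physical energy, which tolerates arbitrarily large pressures, and we compare each particle with its own solution of the profile equation. Since $\p_xu/v=\p_t\ln v$, the mismatch between the two viscous fluxes is removed by one term carried by the interface. The rest of the flux is made negative by the choice of the speed of the interface.

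Several ingredients are borrowed. Using different entropies on the two sides of a curve driven by the solution is the idea of the relative entropy method with shifts \cite{LV,KV}. The effective velocity comes from \cite{Sh,BD}. The unknowns $z$ and $sy$ are the derivatives, along the wave, of the integrated variables of \cite{VY,DP1}, and a related unknown appears in \cite{DP3}. Exponential weights go back to \cite{Sa}, and the integration of the stress along particle paths to \cite{KS}. Higher entropies of the Euler system were used for the Navier-Stokes equations in \cite{CP}.

\medskip
In Section~\ref{sec:int} we construct the interface and bound $v$ ahead of it. Section~\ref{sec:en} contains the main energy estimate, from which both theorems are deduced in Section~\ref{sec:stab}. Two technical lemmas are proved in Section~\ref{sec:lem}.

\section{Construction of the interface}\label{sec:int}

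By a dilation of $(t,x)$ and a Galilean transformation we take $\mu=1$ and $u_-=0$. We set
\[
\kappa=\ep^{1/\gamma},\qquad M=|\ln\kappa|^2,\qquad \delta=M\kappa,\qquad \Delta=M^{\gamma+2}\kappa,\qquad \rho=\kappa^{3/4},\qquad \theta=s/8,
\]
and normalize the front by $\fv(0)=v_\delta:=v_-+\delta$. Note that $s\to(v_+-1)^{-1/2}$ as $\ep\to0$.

The constants $c,C$ depend only on $\gamma$ and $v_+$, whereas $C_0$ may also depend on $\ep$ and $U_0$. We write $f\lesssim g$ for $f\le CM^Cg$, and $O^*(g)$ for a quantity whose modulus is $\lesssim g$. Except in Section~\ref{sec:stab}, $o(1)$ refers to $\ep\to0$ and is uniform with respect to the solution. Subscripts $t,x$ denote derivatives.

\subsection{Good unknowns and entropies.}
Let $h(v)=1-p(v)-s^2(v-v_-)$. The front satisfies $s\fv'=\fv h(\fv)$ and $\fu=-s(\fv-v_-)$. Define
\begin{gather*}
w=u-(\ln v)_x,\qquad \sigma=\frac{u_x}v-p(v),\\
z=u+s(v-v_-),\qquad y=w+\frac{1-p(v)}s,\qquad m=\sigma+1+su.
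\end{gather*}
The last three vanish on the front and at $U_\pm$. From $u_t=\sigma_x$ and $w_t=-p(v)_x$ we get
\begin{gather}
z_t=m_x,\qquad m=\frac{z_x}v+sy,\qquad sy_t=|p'(v)|z_x,\label{zy}\\
(\ln v)_t=m-sz-h(v),\qquad (\ln v)_x=z-y+\frac{h(v)}s.\label{lnv}
\end{gather}

Let $\eta(u,v)$ satisfy $\eta_{vv}=|p'|\eta_{uu}$, and define its flux $\mathfrak q$ by $\mathfrak q_u=-\eta_v$, $\mathfrak q_v=p'\eta_u$. Then
\begin{multline}\label{ent}
\p_t\big[\eta(u,v)+\eta(w,v)\big]+\p_x\Big[2\mathfrak q(u,v)-\eta_u(u,v)\frac{u_x}v\Big]\\
=-\frac1v\Big[\eta_{uu}u_x^2+(\eta_{uv}+\overline{\eta_{uv}})u_xv_x+|p'|\,\overline{\eta_{uu}}\,v_x^2\Big],
\end{multline}
where a bar denotes the average in the first variable between $w$ and $u$. Indeed,
\[
\p_t\eta(w,v)+\p_x\mathfrak q(u,v)=p'v_x[\eta_u(u,v)-\eta_u(w,v)]-u_x[\eta_v(u,v)-\eta_v(w,v)]
\]
and $u-w=v_x/v$. The basic examples are $\eta=\frac12(u-u_\pm)^2+Q(v|v_\pm)$, with flux $(u-u_\pm)(p(v)-p(v_\pm))$. Here and below
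\[
Q(v|\hat v)=\int_{\hat v}^v\big(p(\hat v)-p(v')\big)dv',\qquad p(v|\hat v)=p(v)-p(\hat v)-p'(\hat v)(v-\hat v).
\]

\subsection{The solution far ahead.}
For $X_0$ large, the datum $U_0(X_0+|x-X_0|)$ is as close to $U_+$ in $H^1$ as we wish. By the small data theory near a constant state \cite{Ka}, we can fix $X_0$ so that it generates a global solution $U^+=(v^+,u^+)$ with
\begin{equation}\label{Uplus}
\sup_{t\ge0}\|U^+-U_+\|_{H^1}^2+\int_0^\infty\big(\|v^+_x\|_{L^2}^2+\|u^+_x\|_{H^1}^2\big)dt\le\kappa^2,\qquad \lim_{t\to\infty}\|U^+-U_+\|_{L^\infty}=0.
\end{equation}
We write $z^+,y^+,\dots$ for the associated quantities. The two solutions coincide initially on $[X_0,\infty)$. Hence, on this half-line and for every $R>0$,
\begin{equation}\label{weighted}
e^{Rx}(v-v^+)\in\mathcal C([0,T^*);H^1),\qquad e^{Rx}(u-u^+)\in\mathcal C([0,T^*);L^2)\cap L^2_{\rm loc}([0,T^*);H^1).
\end{equation}
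This follows from the $L^2$ estimate for $(v-v^+,u-u^+,w-w^+)$ with the weights $\min(e^{Rx},n)$, Gronwall's lemma, and $n\to\infty$. We use \eqref{weighted} only qualitatively.

\subsection{Definition of the interface.}
Let $c_0\in(0,\frac12]$ be a constant, to be fixed in Section~\ref{ssec:flux}. The constants of the present section do not depend on it. Let $B(q)$ be the continuous function such that
\[
sB(q)=\begin{cases}0&\text{if }q\le-\frac78\delta\ \text{ or }\ s^2q\ge4+2c_0,\\ 1&\text{if }q=0,\\ 4&\text{if }q\ge\delta\ \text{ and }\ s^2q\le4+c_0,\end{cases}
\]
and which is affine on the three remaining intervals. The interface is the curve $t=T(X)$, where $T$ is a maximal solution, given by Peano's theorem, of
\[
T'(X)=\beta(X):=B(q(X)),\qquad q(X):=v(T(X),X)-v_\delta,\qquad T(X_0)=0.
\]
Its speed $1/\beta$ is at least $s/4$ and may be infinite. For this reason we use $X$ as the evolution variable.

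Let $[X_0,X^*)$ be the domain of $T$. Then $T(X)\to T^*$ as $X\to X^*$. If $X^*<\infty$ this follows from maximality. If $X^*=\infty$ it follows from $B(v_+-v_\delta)>0$, since $v\to v_+$ as $x\to\infty$, locally uniformly in $t<T^*$.

We measure the defect of the interface by $k=\min(|q|/\delta,q^2/\delta^2)$. From the definition of $B$,
\begin{equation}\label{beta}
|1-s\beta|\le3\min(1,|q|/\delta)\le3\sqrt k,\qquad 1\le7s\beta+2k,\qquad (1-s\beta)q\le-\frac{q^2}\delta\ \text{ if }|q|\le\delta.
\end{equation}
From now on functions are evaluated at $t=T(X)$, and $\xi=x-X$. We write $\DD=\beta\p_t+\p_X$ for the total derivative with respect to $X$ at fixed $x$.

\subsection{Control ahead of the interface by barrier functions.}
Set $v^*=v_\delta+5/s^2$.

\begin{lemma}\label{lem:bar}
For $X\in[X_0,X^*)$ and $\xi\ge0$,
\[
v_-+c\big(\delta+\min(\xi,1)\big)\le v\le3v^*,\qquad |v-v^+|\le Ce^{-\theta\xi}.
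\]
In particular $p(v)\le CM^{-\gamma}=o(1)$ there.
\end{lemma}

\begin{proof}
Let $g=\ln(v/v^+)$. Since $|v^+-v_+|\le\kappa=o(\delta)$, it suffices to prove that
\begin{equation}\label{boot}
\pm g\le K_\pm e^{-\theta\xi},\qquad K_-=\ln\frac{v_+}{v_-+\delta/16},\qquad K_+=\ln\frac{2v^*}{v_+}.
\end{equation}
For $X=X_0$ we have $g=0$. By \eqref{weighted} and a continuity argument, it is enough to assume \eqref{boot} on an interval $[X_0,X_1]$ and to recover it with smaller constants. Under this assumption,
\[
|p(v)-p(v^+)|\le\Pi(\xi):=C\ep\big((\delta+\xi)^{-\gamma}\mathbf 1_{\xi\le1}+e^{-\theta\xi}\big)\le o(1)e^{-\theta\xi}.
\]
Let $\Omega(t,x)=\int_0^t(p(v)-p(v^+))dt'$. Because $\gamma\ge1$,
\[
|\Omega(T(X),x)|\le\frac4s\int_{X_0}^X\Pi(x-X')dX'\le C\kappa|\ln\kappa|e^{-\theta\xi}=o(\delta)e^{-\theta\xi}.
\]
The function $\Psi=g-\Omega$ satisfies $\Psi_t=\sigma-\sigma^+$, hence $\Psi_x=u-u^+$ for $x\ge X_0$. Therefore
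\[
\Big|\DD\Psi-\frac\beta v\Psi_{xx}\Big|=\beta\Big|u^+_x\Big(\frac1v-\frac1{v^+}\Big)-p(v)+p(v^+)\Big|\le\beta\big(C\|u_x^+\|_{L^\infty}+o(1)\big)e^{-\theta\xi}.
\]
Let $n(t)$ solve $n'+\theta^2n=C\|u_x^+\|_{L^\infty}$ with $n(0)=0$. By \eqref{Uplus}, $0\le n\le C\kappa$. Define the barriers
\[
\Phi_\pm=(K'_\pm+n)e^{-\theta\xi},\qquad K'_-=\ln\frac{v_+}{v_-+\delta/12},\qquad K'_+=\ln\frac{3v^*}{2v_+}.
\]
As $\beta\theta\le\frac12$, we have $\DD\Phi_\pm-\frac\beta v\p_x^2\Phi_\pm\ge\beta(n'+\theta^2n+\theta^2K_\pm')e^{-\theta\xi}$, and $K'_\pm\ge c$. So $G=\pm\Psi-\Phi_\pm$ satisfies $\DD G\le\frac\beta vG_{xx}$.

Whenever $\beta(X)>0$, we have $v_-+\delta/8\le v\le v^*$ at $x=X$, and thus $G<0$ at that point. Consequently
\[
\frac d{dX}\int_X^\infty vG_+^2\,dx\le\beta\|u_x\|_{L^\infty}\int_X^\infty vG_+^2\,dx,
\]
and $G\le0$ by Gronwall's lemma. Thus $\pm g\le(K'_\pm+o(\delta))e^{-\theta\xi}$, which improves \eqref{boot}.
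\end{proof}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi_1=1-\chi(\xi/2)$ and $\chi_\rho=\chi(\xi/\rho)$. Primes on these two functions are $x$-derivatives.

\begin{lemma}\label{lem:N}
The function $N(X)=\beta\|U_x^+\|_{L^2}^2+\int\chi_1'(|z^+|^2+|y^+|^2)dx$ is integrable on $[X_0,X^*)$.
\end{lemma}

\begin{proof}
The first term is covered by \eqref{Uplus}, since $dt=\beta\,dX$. Let $\eta^+=\frac12|u^+-u_+|^2+\frac12|w^+-u_+|^2+2Q(v^+|v_+)$. By \eqref{ent}, $\eta^+_t+\mathcal J_x\le0$ with $|\mathcal J|\le C\sqrt\ep\,\eta^++|u^+-u_+||u_x^+|$. Hence
\[
\frac d{dX}\int\chi_1\eta^+\le\int\chi_1'(\beta\mathcal J-\eta^+)\le-\frac12\int\chi_1'\eta^++C\beta\|u_x^+\|_{L^2}^2 .
\]
It remains to note that $|z^+|^2+|y^+|^2\le C_0\eta^+$.
\end{proof}

\section{Energy estimates for large perturbations}\label{sec:en}

Extend $T$ by $T(x)=(x-X_0)/s$ for $x<X_0$, and call $\tau=t-T(x)$ the \emph{age} of the particle $x\le X$. In the exact front, a particle of age $\tau$ has volume $\cV(\tau)=\fv(-s\tau)$. Let $F=-\cV'=\cV h(\cV)$, so that $F'=-(h+\cV h')F$. On the half-line where $\cV\le v_-+2\delta$, we have
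\begin{equation}\label{F}
|p'(\cV)|\ge\frac{16}\Delta,\qquad F'\le-\frac12|p'(\cV)|F,\qquad 0<F(\tau)\le2\min(1,e^{-8\tau/\Delta}),\qquad \kappa|F'|+\kappa^2|F''|\le CF.
\end{equation}
Ahead of the interface we set $z_1=z-\chi_1z^+$ and $y_1=y-\chi_1y^+$. This section proves the following estimate.

\begin{prop}\label{prop}
For all $X\in[X_0,X^*)$,
\begin{equation}\label{bound}
\int_{-\infty}^X\big(u^2+Q(v|v_-)\big)dx+\int_X^\infty(z^2+y^2)dx\le C_0.
\end{equation}
Moreover
\begin{equation}\label{diss}
\int_{X_0}^{X^*}\Big[k+\beta\int_{-\infty}^X\frac{|v_t+F(\tau)|^2}{v}dx+\beta\int_X^\infty\big(|\p_xz_1|^2+z_1^2+y_1^2\big)dx\Big]dX\le C_0.
\end{equation}
\end{prop}

\subsection{The functional.}
Fix $X_1\in(X_0,X^*)$. We work with $X\in[X_0,X_1]$, and no constant depends on $X_1$.

\subsubsection*{Active particles}
A particle $x$ is \emph{admissible} if $x\in[X_0,X_1]$ and $-\frac34\delta\le q(x)\le\delta$. In that case $sT'(x)\ge\frac17$. It is \emph{active} if in addition
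\begin{equation}\label{active}
\int_x^Xv(T(X),x')\,dx'\le\rho\,e^{(T(X)-T(x))/\Delta}\qquad\text{for all }X\in[x,X_1].
\end{equation}
Thus the interface does not run away from an active particle while that particle is young. Let $\alpha_0$ and $\alpha$ be the indicator functions of the admissible and active sets. Let $\tilde k=k$ on the active set and $\tilde k=1$ elsewhere.

For an active particle we define $\hat v(t,x)=\cV(\tau+\vartheta(x))$, where $\cV(\vartheta(x))=v(T(x),x)$. Since $F\ge\frac12$ while $\delta/4\le\cV-v_-\le2\delta$, we have $|\vartheta|\le2|q|$. For all other particles we set $\hat v=v_-$. In both cases let
\[
f=-\hat v_t=\hat vh(\hat v),\qquad \phi=v-\hat v.
\]

\subsubsection*{Behind the interface}
Let $\Theta$ be the even function with $\Theta(0)=0$ and $\Theta'(\phi)=4\min(1,(\gamma+1)\phi/\kappa)$ for $\phi\ge0$. It satisfies
\begin{equation}\label{Theta}
\Theta\ge c\min(|\phi|,\phi^2/\kappa),\qquad \Theta\ge c\kappa\,\Theta'^2.
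\end{equation}
We define
\begin{gather*}
\lambda(t,x)=\int_{-\infty}^xf\big(1+\Theta'(\phi)\big)dx',\qquad \psi=u+\lambda,\qquad \cB=Q(v|\hat v)+f\Theta(\phi),\\
E_-=\int_{-\infty}^X\Big(\frac{\psi^2}2+\cB\Big)dx,\qquad D_-=\int_{-\infty}^X\Big(\frac{\phi_t^2}v+\frac{f\Theta(\phi)}\Delta\Big)dx.
\end{gather*}

\subsubsection*{Ahead of the interface and on it}
On the exact front, $\lambda=s\delta$ at the interface. We spread the mismatch $\omega(X)=\lambda(T(X),X)-s\delta$ over a length $\rho$ by setting $\tilde z=z_1+\omega\chi_\rho$. With a large constant $A$, let
\begin{gather*}
b=e^{\theta\xi},\qquad a=A\Big(\delta+\frac{b-1}\theta\Big),\qquad \cG=(v-1)\Big(s|y|-\frac{c_0}{16}\Big)_+\chi(\xi),\\
E_+=\int_X^\infty\Big(\frac b2\tilde z^2+\frac a2y_1^2+\cG\Big)dx,\qquad D_+=\int_X^\infty b\big(\beta\tilde z_x^2+\tilde z^2+y_1^2\big)dx,\\
E_0=s\Big(v-v_\delta-v_\delta\ln\frac v{v_\delta}\Big)\Big|_{x=X}.
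\end{gather*}
The three functionals are nonnegative and absolutely continuous in $X$. Indeed $u_t=\sigma_x$ and $y_t$ are square integrable for bounded times, so the traces of $y$ and $\sqrt\beta\,\sigma$ on the interface are in $L^2(X_0,X_1)$. The weighted integrals converge by \eqref{weighted}.

\subsubsection*{Tools for the control of the remainders}
The errors will be measured by
\[
J=\frac1\Delta\int_{-\infty}^X\tilde k\,v\,e^{-\tau/\Delta}dx,\qquad \cD^2=D_-+\kappa J,\qquad \cR=\beta\cD^2+\kappa\tilde k(X).
\]
The next two lemmas are proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:few}
Let $I=\int_{X_0}^{X_1}(\delta k+\beta D_-)dX$. Then
\[
\delta\int_{X_0}^{X_1}(\alpha_0-\alpha)\,dX\lesssim\kappa^{1/4}I,\qquad \int_{X_0}^{X_1}\cR\,dX\lesssim C_0+I.
\]
\end{lemma}

\begin{lemma}\label{lem:res}
Let $r_1=\lambda_t+s\lambda_x$ and $r_2=\lambda-s(\hat v-v_-)$. Then
\begin{gather}
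\int_{-\infty}^X\big(|\psi r_1|+|\psi_xr_2|\big)dx\lesssim\kappa^{1/4}\big(\cD^2+\psi(X)^2\big),\label{res1}\\
|\omega|\lesssim\min(\kappa,\kappa^{1/2}\cD),\qquad |\omega'|\lesssim\beta\big(\tilde k(X)^{1/2}+\kappa^{-1/2}\cD\big),\label{res2}\\
\int_{-\infty}^X(\lambda^2+f)dx\le C,\qquad \int_{-\infty}^X|f-F(\tau)|^2dx\lesssim\cD^2.\label{res3}
\end{gather}
\end{lemma}

\subsection{Estimate behind the interface.}

\begin{lemma}\label{lem:left}
For almost every $X$,
\[
E_-'\le\Big[\frac{\psi^2}2+\cB+\beta\psi(m-s\psi)\Big]_{x=X}-\frac\beta2D_-+O^*(\kappa^{1/4})\big(\cR+\beta\psi(X)^2\big).
\]
\end{lemma}

\begin{proof}
We have $m-s\psi=\sigma+1-s\lambda$, so that $\psi_t=(m-s\psi)_x+r_1$. Hence
\[
\p_t\Big(\frac{\psi^2}2+\cB\Big)=\p_x\big[\psi(m-s\psi)\big]+P+\psi r_1+s\psi_xr_2,\qquad P:=\cB_t-\psi_x\big(\sigma+1-s^2(\hat v-v_-)\big).
\]
By \eqref{res1}, it suffices to show that $P\le-\phi_t^2/(2v)-f\Theta/\Delta$. Write $\pi=p(v)-p(\hat v)$ and $\hat h=h(\hat v)$. Then
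\[
\psi_x=\phi_t+f\Theta',\qquad \sigma+1-s^2(\hat v-v_-)=\frac{\phi_t+\hat h\phi}v-\pi,\qquad \p_tQ(v|\hat v)=-\pi\phi_t+fp(v|\hat v),
\]
and therefore
\begin{equation}\label{P}
P=-\frac{\phi_t^2}v+\frac{\phi_t}v\big[f\Theta'(v-1)-\hat h\phi\big]-\frac{f\hat h\phi\Theta'}v+f\big[p(v|\hat v)+\pi\Theta'\big]+f_t\Theta,
\end{equation}
where $\Theta$ and $\Theta'$ are evaluated at $\phi$. For an inactive particle only the first term remains.

Consider an active particle. The third term of \eqref{P} is nonpositive. If $\phi\le0$, then $\pi\le|p'(v)||\phi|$, and since $\hat v-1\ge\kappa$,
\[
p(v|\hat v)\le\pi\Big(1-\Big(\frac{v-1}{\hat v-1}\Big)^{\gamma+1}\Big)\le\pi\min\Big(1,\frac{(\gamma+1)|\phi|}\kappa\Big)\le-\pi\Theta'.
\]
This is where large pressures are absorbed. If $\phi\ge0$, then $\pi\Theta'\le0$ and
\[
\p_vp(v|\hat v)=|p'(\hat v)|\Big(1-\Big(\frac{\hat v-1}{v-1}\Big)^{\gamma+1}\Big)\le\frac14|p'(\hat v)|\Theta'.
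\]
In both cases $p(v|\hat v)+\pi\Theta'\le\frac14|p'(\hat v)|\Theta$. By \eqref{F}, the last two terms of \eqref{P} add up to at most $-\frac14|p'(\hat v)|f\Theta\le-4f\Theta/\Delta$.

Finally $\hat h\le f\le2$, $v-1\le3\delta+|\phi|$ and $\phi^2/v\le\min(\phi^2,|\phi|)$. So the second term is at most
\[
\frac{\phi_t^2}{2v}+Cf\Big(\delta^2\Theta'^2+\frac{\phi^2}v\Big)\le\frac{\phi_t^2}{2v}+Cf\Theta
\]
by \eqref{Theta}. Since $C\le1/\Delta$, the claim follows.
\end{proof}

\subsection{Estimate ahead of the interface.}

\begin{lemma}\label{lem:right}
There is $c_1>0$, depending only on $v_+$, such that if $A$ is large in terms of $c_0$, and $\ep$ is small in terms of $c_0$ and $A$, then
\[
E_+'\le-\Big[\frac{\tilde z^2}2+\frac{A\delta}2y^2+\cG+\beta\tilde zm\Big]_{x=X}-c_1D_++CN+O^*(\kappa^{1/4})\cR.
\]
The constants in the last two terms may depend on $c_0$ and $A$.
\end{lemma}

\begin{proof}
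By Lemma~\ref{lem:bar}, $a/b\le CA(\delta+\min(\xi,1))\le CA(v-1)$. Hence
\begin{equation}\label{ap}
a|p'(v)|\le CA\,p(v)\,b\le b.
\end{equation}
Let $m_1=m-\chi_1m^+$. Equations \eqref{zy} for $U$ and $U^+$ give
\[
\DD\tilde z=\beta\p_xm_1+S_1+\omega'\chi_\rho,\qquad m_1=\frac{\tilde z_x}v+sy_1+S_2,\qquad s\DD y_1=\beta|p'(v)|\tilde z_x+S_3,
\]
where, with $S_0=\chi_1'z^+-\omega\chi_\rho'$,
\begin{gather*}
S_1=S_0+\beta\chi_1'm^+,\qquad S_2=\frac{S_0}v+\chi_1z_x^+\Big(\frac1v-\frac1{v^+}\Big),\\
S_3=\beta|p'(v)|S_0+\beta\chi_1z_x^+\big(p'(v^+)-p'(v)\big)+s\chi_1'y^+.
\end{gather*}
Since $b|v-v^+|^2\le C$, Lemma~\ref{lem:bar} and \eqref{ap} yield
\begin{equation}\label{S}
\int_X^\infty\Big(bS_1^2+\beta bS_2^2+\frac{a^2}bS_3^2\Big)dx\le C\Big(N+\frac{\omega^2}\rho\Big).
\end{equation}
As $b_x=\theta b$ and $a_x=Ab$, the derivative $E_+'$ is the boundary term of the statement plus
\[
\int_X^\infty\Big[-\frac b2(\theta\tilde z^2+Ay_1^2)-\beta b(\tilde z_x+\theta\tilde z)m_1+b\tilde z(S_1+\omega'\chi_\rho)+ay_1\DD y_1+\DD\cG\Big]dx.
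\]
Because $\beta\theta\le\frac12$, the first term and the part $\tilde z_x/v$ of $m_1$ contribute at most
\begin{equation}\label{good}
-\int_X^\infty b\Big(\frac\beta{6v^*}\tilde z_x^2+\frac\theta4\tilde z^2+\frac A2y_1^2\Big)dx.
\end{equation}
Next, $v_t=z_x-v(h+sz-sy)$ and $(v-1)|p'|=\gamma p\le1$. On the support of $\cG$ we have $s|y|\ge c_0/16$, $y=y_1$ and $z=\tilde z-\omega\chi_\rho$. Thus
\[
|\DD\cG|\le C\mathbf 1_{\xi\le1}|y_1|\big(\beta|z_x|+|z|+|y_1|\big).
\]
Also, by \eqref{res2},
\[
\Big|\omega'\int_X^\infty b\tilde z\chi_\rho\Big|\lesssim\rho\beta\big(\tilde k^{1/2}+\kappa^{-1/2}\cD\big)\|\tilde z\|_{H^1(X,\infty)}.
\]
We apply Young's inequality to all remaining terms, using \eqref{ap}, \eqref{S} and half of the first two terms of \eqref{good}. What is left is at most
\[
C'\int_X^\infty by_1^2+C\Big(N+\frac{\omega^2}\rho\Big)+O^*\Big(\frac{\rho^2}\kappa\Big)\cR,
\]
with $C'$ independent of $A$. We take $A\ge2C'+2$. It remains to check that
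\begin{equation}\label{om}
\omega^2/\rho\lesssim\kappa^{1/4}\cR.
\end{equation}
If $X$ is active, then $s\beta\ge\frac17$ and we use $\omega^2\lesssim\kappa\cD^2$. Otherwise $\tilde k(X)=1$ and we use $\omega^2\lesssim\kappa^2$.
\end{proof}

\subsection{The flux through the interface.}\label{ssec:flux}
Let $\zeta=\tilde z|_{x=X}$. Since $\zeta^2\le\int_X^\infty(\tilde z_x^2+\tilde z^2)$, we have $s\beta\zeta^2\le(s+4)D_+$. We now fix $c_0$ so small that
\begin{equation}\label{c0}
c_0\,s\beta\zeta^2\le\tfrac12c_1D_+,
\end{equation}
and then $A\ge8s^2/c_0$ as in Lemma~\ref{lem:right}. Let $\cF$ be the sum of $E_0'$ and of the boundary terms in Lemmas~\ref{lem:left} and~\ref{lem:right}.

\begin{lemma}\label{lem:flux}
We have $\cF\le c_0s\beta\zeta^2-\frac{c_0}8\delta k+2\delta(\alpha_0-\alpha)$.
\end{lemma}

\begin{proof}
At $x=X$ we have $\psi=\zeta-sq$ and $z=\zeta-\omega$. By \eqref{lnv},
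\[
E_0'=sq\Big[\beta(m-sz-h)+z-y+\frac hs\Big].
\]
The terms containing $m$ cancel, and we find
\begin{align*}
\cF={}&(1-s\beta)qh+\frac{s^2q^2}2-s\beta\big(\zeta^2-sq\zeta+s^2q^2\big)+\cB\\
&-s(1-s\beta)q\omega-\Big(sqy+\frac{A\delta}2y^2+\cG\Big).
\end{align*}
By \eqref{beta} and \eqref{res2}, the term with $\omega$ is $o(1)\delta k$. The last group contributes at most $\frac{c_0}{16}\delta k$. For $|q|\le\delta$ this is Young's inequality, and for $q>\delta$ it follows from $\cG\ge q(s|y|-c_0/16)$. Recall that $q\ge-\delta$ by Lemma~\ref{lem:bar}.

Since $(1+c_0)\zeta^2-sq\zeta\ge-s^2q^2/(4+4c_0)$, it remains to prove that
\[
\cF_0:=(1-s\beta)qh+\frac{s^2q^2}2-s\beta s^2q^2\Big(1-\frac1{4+4c_0}\Big)+\cB\le-\frac{c_0}4\delta k+2\delta(\alpha_0-\alpha).
\]
Note that $\cB=0$ if $X$ is active, and $\cB=Q(v|v_-)\le q+\delta$ otherwise.

\smallskip
$\bullet$ Suppose $|q|\le\delta$. Then $h=1+o(1)$, and \eqref{beta} gives $\cF_0\le-(1-o(1))q^2/\delta+\cB$. If $X$ is admissible, then $\cB\le2\delta(\alpha_0-\alpha)$. If not, then $q<-\frac34\delta$ and $\cB\le\frac\delta4\le\frac49q^2/\delta$.

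\smallskip
$\bullet$ Suppose $q>\delta$, so that $\delta k=q$, and set $\nu=s^2q$. Then $h=1-\nu+o(1)$, and
\[
\frac{\cF_0}q\le\Big(2+\frac\delta q-\frac\nu2\Big)-s\beta\Big(1-\frac\nu{4+4c_0}\Big)+o(1).
\]
If $\nu\le4+c_0$, then $s\beta=4$ and the right-hand side equals $-2+\frac\delta q+\nu\frac{1-c_0}{2(1+c_0)}+o(1)$. This is at most $-\frac12+o(1)$ for $\nu\le1$, and at most $-2c_0+o(1)$ for $\nu\ge1$. If $\nu\ge4+c_0$, the first bracket is at most $-\frac{c_0}2+o(1)$, and the second term is nonpositive because $\beta=0$ for $\nu\ge4+2c_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}.}
Let $E=E_-+E_0+E_+$. We add Lemmas~\ref{lem:left}, \ref{lem:right} and \ref{lem:flux}, and use \eqref{c0} together with
\[
\beta\psi(X)^2\le C(\beta\zeta^2+q^2)\le C(D_++\delta k).
\]
For $\ep$ small this gives
\[
E'+c(\beta D_-+D_++\delta k)\le2\delta(\alpha_0-\alpha)+CN+O^*(\kappa^{1/4})\cR.
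\]
The value $E(X_0)$ is finite and does not depend on $X_1$. We integrate over $[X_0,X_1]$ and apply Lemmas~\ref{lem:N} and~\ref{lem:few}. Since $M^C\kappa^{1/4}\to0$, the terms containing $I$ are absorbed for $\ep<\ep_0(\gamma,v_+)$, and
\[
E(X_1)+\int_{X_0}^{X_1}\big(\beta D_-+D_++\delta k+\cR\big)dX\le C_0.
\]
Now \eqref{diss} follows from $v_t+F(\tau)=\phi_t+F(\tau)-f$, from \eqref{res3} and \eqref{om}, and from letting $X_1\to X^*$.

For \eqref{bound}, observe that $1-p(\hat v)=h(\hat v)+s^2(\hat v-v_-)\le2f$, because $h'\ge s^2$ on $[v_-,v_-+2\delta]$. Hence
\[
Q(v|v_-)\le Q(v|\hat v)+(1-p(\hat v))(v-v_-)\le C(\cB+f).
\]
With \eqref{res2}, \eqref{res3} and \eqref{Uplus}, this gives \eqref{bound} at the arbitrary point $X_1$.\qed

\section{Global existence and asymptotic stability of the front}\label{sec:stab}

In this section $\ep<\ep_0$ is fixed.

\subsection*{Proof of Theorem~\ref{thm:ex}}
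Assume that $T^*<\infty$. By \eqref{beta} and \eqref{diss}, $X^*\le X_0+7sT^*+2\int k<\infty$. Consider first the region $[0,T^*)\times[X^*,\infty)$. By Lemma~\ref{lem:bar}, Proposition~\ref{prop} and \eqref{lnv}, we have there
\[
v_-\le v\le3v^*,\qquad v-v_+\in L^\infty_tH^1_x,\qquad u-u_+\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6_{t,x}.
\]
We shall integrate \eqref{ent} against $\chi(x-X^*)$ for two entropies. On the support of $\chi'(x-X^*)$, their fluxes are bounded by $C_0(1+|u|^3)(1+|u_x|)$, which is integrable. The norms below are taken on $(-\infty,X^*]$.

Take first $\eta=\frac12u^2+Q(v|v_-)$. We obtain that $u$ and $w$ are bounded in $L^2$, and $Q(v|v_-)$ in $L^1$. As in \cite{Ka},
\[
\Big|\int_{v_-}^{v(t,x)}Q(v'|v_-)^{1/2}\frac{dv'}{v'}\Big|\le\|Q(v|v_-)\|_{L^1}^{1/2}\|u-w\|_{L^2}\le C_0.
\]
The integral diverges at $+\infty$, so $v$ is bounded above and $v-v_-$ is bounded in $H^1$. By the continuation criterion, $\inf v=1$. If $\gamma\ge3$, the integral also diverges at $1$, which is a contradiction.

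Let now $\gamma\ge5/3$ and $\p_xv_0\in L^4$. The equation $w_t=v|p'(v)|(u-w)$ shows that $w$ stays in $L^4$ for $t<T^*$. Let $G=(v-1)p(v)/(\gamma-1)$, so that $G'=-p$ and $|p'|G\ge p^2$. We use the entropy
\[
\eta=\frac{u^4}{12}+u^2G(v)+H(v),\qquad H''=2|p'|G,\qquad H(v_-)=H'(v_-)=0.
\]
For it,
\[
\eta_{uu}=u^2+2G,\qquad \overline{\eta_{uu}}=\frac{u^2+uw+w^2}3+2G,\qquad \eta_{uv}+\overline{\eta_{uv}}=-(3u+w)p.
\]
The quadratic form in \eqref{ent} is nonnegative, because
\[
4|p'|\eta_{uu}\overline{\eta_{uu}}-(3u+w)^2p^2\ge p^2\Big[8u^2+\frac83(u^2+uw+w^2)-(3u+w)^2\Big]=\frac53p^2(u-w)^2.
\]
Hence $u$ and $w$ are bounded in $L^4$, and $H(v)$ in $L^1$. It follows that
\[
\Big|\int_{v_-}^{v(t,x)}H(v')^{3/4}\frac{dv'}{v'}\Big|\le\|H(v)\|_{L^1}^{3/4}\|u-w\|_{L^4}\le C_0.
\]
Near $v=1$, $H$ is comparable to $(v-1)^{2-2\gamma}$. The integral therefore diverges at $1$ when $\gamma\ge5/3$, and we reach a contradiction again.\qed

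\subsection*{Proof of Theorem~\ref{thm:main}}
Here $T^*=X^*=\infty$. Let $X(t)=\min\{X:T(X)=t\}$. By \eqref{beta} and \eqref{diss}, $1-sT'\in L^2(X_0,\infty)$. Since $T$ is monotone, it follows that
\begin{equation}\label{speed}
X(t+t')-X(t)\underset{t\to\infty}{\longrightarrow}st'\qquad\text{locally uniformly in }t'.
\end{equation}
Set $Y(t)=\int_t^{t+1}(X(t')-st')dt'$. Then $Y'(t)\to0$ and $st+Y(t)-X(t)\to0$. So it suffices to compare $U(t)$ with $\fU(\cdot-X(t))$. By \eqref{bound}, \eqref{Uplus} and Lemma~\ref{lem:bar},
\begin{equation}\label{uL2}
\|u(t)-\fu(\cdot-X(t))\|_{L^2}\le C_0.
\end{equation}
The same bound holds for $v$ as soon as $v$ is bounded, which is proved in Step 3.

Let $(t_n,x_n)$ be any sequence with $t_n\to\infty$, and let $\xi_n=x_n-X(t_n)$. Define
\[
U_n(t,x)=U(t_n+t,x_n+x),\qquad \fU_n(t,x)=\fU(\xi_n+x-st).
\]
We extract subsequences freely, and assume that $\xi_n\to\xi_\infty\in[-\infty,+\infty]$.

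\subsubsection*{Step 1: the dissipation vanishes}
We claim that, for every compact set $K\subset\R^2$,
\begin{equation}\label{step1}
\iint_K\frac{|\p_t(v_n-\fv_n)|^2}{v_n}\to0.
\end{equation}
Let $K_n^+$ and $K_n^-$ be the parts of $K$ ahead of and behind the translated interface. On $K_n^-$, \eqref{speed} shows that $F(\tau)+\p_t\fv_n\to0$ uniformly, and \eqref{diss} applies.

On $K_n^+$, the translates of $z$, $y$ and $z_x$ tend to zero in $L^2$, by \eqref{diss} and \eqref{Uplus}. Moreover
\begin{equation}\label{ahead}
\|v_n-\fv_n\|_{L^2(K_n^+)}\to0.
\end{equation}
If $\xi_\infty=+\infty$, this follows from Lemma~\ref{lem:bar}. If $\xi_\infty=-\infty$, the set $K_n^+$ is eventually empty. If $\xi_\infty$ is finite, we compare the second equation of \eqref{lnv} with the profile equation. Gronwall's lemma gives
\[
\sup_{0\le\xi\le R}|v-\fv(\xi)|\le C_{R,\ep}\Big(|q|+\int_X^{X+R}|z-y|\,dx\Big),
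\]
and $\int q^2dt\le C\int k\,dX<\infty$. This proves \eqref{ahead}. Since $v_t=z_x-v(h(v)+sz-sy)$ and $\p_t\fv_n=-\fv_nh(\fv_n)$, we obtain \eqref{step1}.

By \eqref{bound}, $v_n$ is bounded in $L^1(K)$. Hence $\p_t(v_n-\fv_n)=\p_x(u_n-\fu_n)$ tends to $0$ in $L^1_{\rm loc}$. Together with \eqref{uL2}, this gives $u_n-\fu_n\to0$ in $L^1_{\rm loc}$. Also, for almost every $x$, the oscillation of $(v_n-\fv_n)(\cdot,x)$ on bounded time intervals tends to zero.

\subsubsection*{Step 2: convergence for almost every particle}
We show that $(v_n-\fv_n)(\cdot,x)\to0$ locally uniformly in time, for almost every $x$. If $\xi_\infty>-\infty$, each $x$ is ahead of the interface during some fixed time interval, for $n$ large. The claim then follows from \eqref{ahead} and Step 1.

If $\xi_\infty=-\infty$, then $\fU_n\to(v_-,0)$. Take $\varphi\in\mathcal C_c^\infty(\R)$ nonnegative with integral one, and let $\sigma_n$ be the stress of $U_n$. Then
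\[
\int\varphi\,p(v_n)dt=-\int\varphi'\ln v_n\,dt-\int\varphi\,\sigma_n\,dt,\qquad \p_x\int\varphi\,\sigma_n\,dt=-\int\varphi'u_n\,dt.
\]
By Step 1, $\int\varphi\,p(v_n)dt$ converges for almost every $x$ to a limit in $[0,\infty]$ that does not depend on $x$. As the time oscillation vanishes, $v_n(\cdot,x)$ converges to a constant $v_\infty\in[1,\infty]$ independent of $x$. Fatou's lemma and \eqref{bound} give $\int_\R Q(v_\infty|v_-)dx<\infty$. Therefore $v_\infty=v_-$.

\subsubsection*{Step 3: uniform convergence of $v$}
Let $\bar\sigma_n$ be the stress of $\fU_n$. For $t\in[-1,0]$, set $g_n=\ln(v_n/\fv_n)$ and $\Sigma_n=\int_{-1}^t(\sigma_n-\bar\sigma_n)dt'$. For every $x$,
\begin{equation}\label{ode}
\p_t(g_n-\Sigma_n)=p(\fv_ne^{g_n})-p(\fv_n).
\end{equation}
By Step 2, $\Sigma_n(\cdot,x)\to0$ uniformly for almost every $x$. Furthermore $\p_x\Sigma_n=(u_n-\fu_n)|_{-1}^t$ is bounded in $L^2(\R)$. So the $\Sigma_n$ are equicontinuous in $x$, and $\Sigma_n(\cdot,0)\to0$ uniformly.

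Fix $d>0$. For $n$ large, whenever $|g_n-\Sigma_n|(t,0)\ge d$, we have $|g_n|\ge d/2$ and $g_n$ has the sign of $g_n-\Sigma_n$. By \eqref{ode}, $|g_n-\Sigma_n|$ then decreases at a rate at least $c_d>0$, where $c_d$ does not depend on the sequence. Since $(t_n,x_n)$ is arbitrary, and in view of \eqref{speed}, the locally bounded function $L(t)=\sup_x|\ln(v(t,x)/\fv(x-X(t)))|$ satisfies
\[
L(t)\le\max\big(d,L(t-1)-c_d\big)+o(1)\qquad\text{as }t\to\infty.
\]
Hence $\limsup L\le d$ for every $d>0$. Thus $v$ stays in a compact subset of $(1,\infty)$, and $v(t)-\fv(\cdot-X(t))\to0$ uniformly.

\subsubsection*{Step 4: uniform convergence of $u$}
Since $v$ is bounded, \eqref{step1} and \eqref{uL2} give $u_n-\fu_n\to0$ in $L^2_{\rm loc}$. This function solves the uniformly parabolic equation
\[
\p_t(u_n-\fu_n)-\p_x\Big(\frac{\p_x(u_n-\fu_n)}{v_n}\Big)=\p_xG_n,\qquad G_n=\Big(\frac1{v_n}-\frac1{\fv_n}\Big)\p_x\fu_n-p(v_n)+p(\fv_n),
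\]
and $G_n\to0$ locally uniformly. With $K=[-1,1]^2$, the local boundedness estimate \cite[Chapter III, \S8]{LSU} reads
\[
|(u_n-\fu_n)(0,0)|\le C_0\big(\|u_n-\fu_n\|_{L^2(K)}+\|G_n\|_{L^\infty(K)}\big).
\]
The right-hand side tends to zero. Since the sequence $(t_n,x_n)$ was arbitrary, the proof is complete.\qed

\section{Proofs of Lemmas~\ref{lem:few} and~\ref{lem:res}}\label{sec:lem}

\subsection{Most admissible particles are active.}
Let $t_0=\max(T(x),0)$ and $d(x)=\int_{t_0}^{T(X_1)}\phi_t^2/v\,dt$, so that $\int_{-\infty}^{X_1}d(x)\,dx\le\int\beta D_-\,dX$. Since $|\p_t\sqrt v|\le1+|\phi_t|/(2\sqrt v)$ and $t-t_0\le\tau$,
\begin{equation}\label{growth}
v(t,x)\le C\big(v(t_0,x)+\tau^2+\tau d(x)\big).
\end{equation}
For $x\ge X_0$ we have $v(t_0,x)\le3v^*$, by Lemma~\ref{lem:bar}.

Let $x$ be admissible and not active. Choose $X$ violating \eqref{active}, and put $\tau=T(X)-T(x)$. By \eqref{growth} and $1\le7sT'+2k$,
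\begin{align*}
\rho e^{\tau/\Delta}&\le C(1+\tau^2)\tau+C\int_x^X\big((1+\tau^2)k+\tau d\big)dx'\\
&\le C\Delta e^{\tau/\Delta}+Ce^{\tau/(2\Delta)}\int_x^X(k+\Delta d)\,dx'.
\end{align*}
Since $\Delta=o(\rho)$, we deduce that
\[
\rho\le C\int_x^{X_1}e^{-(T(x')-T(x))/(2\Delta)}(k+\Delta d)(x')\,dx'.
\]
Multiply by $T'(x)\ge1/(7s)$ and integrate over all such $x$. This gives
\[
\rho\int(\alpha_0-\alpha)\le C\Delta\int(k+\Delta d),
\]
which is the first estimate of Lemma~\ref{lem:few}, because $\Delta/\rho\lesssim\kappa^{1/4}$.

On $[X_0,X_1]$ we have $\tilde k\le2k+\alpha_0-\alpha$, so that $\kappa\int_{X_0}^{X_1}\tilde k\lesssim I$. Finally, by Fubini's theorem, \eqref{growth} and $\tilde k\le1$,
\[
\int_{X_0}^{X_1}\beta J\,dX=\int_{-\infty}^{X_1}\frac{\tilde k(x)}\Delta\int_{t_0}^{T(X_1)}v\,e^{-\tau/\Delta}dt\,dx\le C\Delta\sup v_0+C\int_{X_0}^{X_1}\tilde k+C\Delta\int_{-\infty}^{X_1}d.
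\]
The first term comes from the particles $x<X_0$, whose age is at least $(X_0-x)/s$. This proves the second estimate.\qed

\subsection{Estimates on the corrector $\lambda$.}
Fix $X$. For $x\le X$, let $\ell(x)=\int_x^Xv\,dx'$ and $W=\min(1,\rho/\ell)^3$. Then
\begin{equation}\label{W}
\int_{-\infty}^XvW(1+\ell)\,dx\le C\rho.
\end{equation}
If $x'\le x$ is active, \eqref{active} gives $e^{-3\tau(x')/\Delta}\le W(x)$. By \eqref{F} we have $f\le C\alpha T'e^{-8\tau/\Delta}$, and $\int_{-\infty}^X T'e^{-\tau/\Delta}dx'\le\Delta$. Hence
\begin{equation}\label{loc}
\int_{-\infty}^xf\,dx'\lesssim\kappa W^2e^{-\tau/\Delta},\qquad f\le CW^2,\qquad |f_t|\le\frac{Cf}\kappa.
\end{equation}
In particular $|\lambda|\lesssim\kappa W^2$. This proves $|\omega|\lesssim\kappa$ and the first part of \eqref{res3}. We now write $\lambda=\lambda_0+\lambda_1$, with $\lambda_0=\int_{-\infty}^xf$.

\subsubsection*{The part $\lambda_1$}
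By \eqref{Theta}, $\int f\Theta'^2\lesssim D_-$, and therefore $\int\psi_x^2/v\lesssim D_-$. Moreover $\Theta''\le C/\kappa$, and $v\le2$ wherever $\Theta''(\phi)\ne0$. The Cauchy-Schwarz inequality and \eqref{loc} give
\begin{equation}\label{lam1}
|\lambda_1|+\kappa|\p_t\lambda_1|\lesssim\kappa^{1/2}W\cD,\qquad |\p_x\lambda_1|\le CW\sqrt f\,|\Theta'|.
\end{equation}

\subsubsection*{The part $\lambda_0$}
For every particle $x\le X$,
\begin{align}
|f-F(\tau)|+\kappa^{-1}|\hat v-\cV(\tau)|&\lesssim\tilde k^{1/2}e^{-8\tau/\Delta},\label{cmp1}\\
|f-sT'F(\tau)|+\kappa|f_t-sT'F'(\tau)|&\lesssim T'\,\tilde k^{1/2}e^{-8\tau/\Delta}.\label{cmp2}
\end{align}
For an inactive particle, $f=0$ and $\tilde k=1$, and these bounds follow from \eqref{F}. For an active one we also use $|\vartheta|\le2\delta\tilde k^{1/2}$, $|1-sT'|\le3\tilde k^{1/2}$ and $sT'\ge\frac17$. Estimate \eqref{cmp1} yields the second part of \eqref{res3}.

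Observe that
\[
\int_{-\infty}^xT'F(\tau)\,dx'=\cV(\tau)-v_-,\qquad \int_{-\infty}^xT'F'(\tau)\,dx'=-F(\tau).
\]
We integrate \eqref{cmp2} and apply the Cauchy-Schwarz inequality, to obtain
\begin{equation}\label{lam0}
\kappa^{-1}\big|\lambda_0-s(\cV(\tau)-v_-)\big|+\big|\p_t\lambda_0+sF(\tau)\big|\lesssim J^{1/2}e^{-7\tau/\Delta}\le\kappa^{-1/2}\cD\,e^{-7\tau/\Delta}.
\end{equation}
At $x=X$ we have $\tau=0$, and \eqref{lam1} and \eqref{lam0} give $|\omega|\lesssim\kappa^{1/2}\cD$. Since $f\Theta'(\phi)=0$ on the interface,
\[
\omega'=\big[f-s\beta F(0)\big]+\beta\big[\p_t\lambda_0+sF(0)\big]+\beta\p_t\lambda_1\qquad\text{at }x=X.
\]
The three terms are bounded by \eqref{cmp2}, \eqref{lam0} and \eqref{lam1} respectively. This completes the proof of \eqref{res2}.

\subsubsection*{The remainders}
Let $\Gamma=\kappa^{-1/2}\cD+(\tilde k\,e^{-\tau/\Delta})^{1/2}$. Then
\[
|r_1|\lesssim W\big(\Gamma+\sqrt f\,|\Theta'|\big),\qquad |r_2|\lesssim\kappa W\Gamma.
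\]
The contribution of $\lambda_1$ is given by \eqref{lam1}. For that of $\lambda_0$ at an active particle, combine \eqref{cmp1} and \eqref{lam0} with $e^{-3\tau/\Delta}\le W$. At an inactive particle, $f=0$, $\hat v=v_-$ and $\tilde k=1$, so \eqref{loc} is enough.

By \eqref{W} and the definition of $J$, we have $\int vW\Gamma^2\lesssim(\rho/\kappa)\cD^2$. Also $\psi(x)^2\le2\psi(X)^2+2\ell(x)\int\psi_x^2/v$, so that $\int W\psi^2\lesssim\rho(\psi(X)^2+\cD^2)$. Therefore
\[
\int_{-\infty}^X|\psi r_1|\lesssim\frac\rho{\sqrt\kappa}\,\cD\big(|\psi(X)|+\cD\big),\qquad \int_{-\infty}^X|\psi_xr_2|\le\Big(\int\frac{\psi_x^2}v\Big)^{1/2}\Big(\int vr_2^2\Big)^{1/2}\lesssim\sqrt{\kappa\rho}\,\cD^2.
\]
Since $\rho/\sqrt\kappa=\kappa^{1/4}$, this proves \eqref{res1}.\qed

\begin{thebibliography}{99}

\bibitem{BC} P. Blochas and J. Cheng, Viscous destabilization for large shocks of conservation laws, arXiv:2501.01537.

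\bibitem{BD} D. Bresch and B. Desjardins, On the construction of approximate solutions for the 2D viscous shallow water model and for compressible Navier-Stokes models, \emph{J. Math. Pures Appl.} 86 (2006), 362--368.

\bibitem{BPZ} D. Bresch, C. Perrin and E. Zatorska, Singular limit of a Navier-Stokes system leading to a free/congested zones two-phase model, \emph{C. R. Math.} 352 (2014), 685--690.

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{DP1} A.-L. Dalibard and C. Perrin, Existence and stability of partially congested propagation fronts in a one-dimensional Navier-Stokes model, \emph{Commun. Math. Sci.} 18 (2020); arXiv:1902.02982.

\bibitem{DP2} A.-L. Dalibard and C. Perrin, Partially congested propagation fronts in one-dimensional Navier-Stokes equations, arXiv:2105.01336.

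\bibitem{DP3} A.-L. Dalibard and C. Perrin, Local and global well-posedness of one-dimensional free-congested equations, arXiv:2111.04349.

\bibitem{HLZ} J. Humpherys, O. Lafitte and K. Zumbrun, Stability of isentropic Navier-Stokes shocks in the high Mach number limit, \emph{Comm. Math. Phys.} 293 (2010), 1--36.

\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differ. Uravn.} 4 (1968), 721--734.

\bibitem{KV} M.-J. Kang and A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier-Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021); arXiv:1712.07348.

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations, \emph{Adv. Math.} 419 (2023), 108963.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

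\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LV} N. Leger and A. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 271--302.

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 93--131.

\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 2 (1985), 17--25.

\bibitem{Sa} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976), 312--355.

\bibitem{Sh} V. V. Shelukhin, On the structure of generalized solutions of the one-dimensional equations of a polytropic viscous gas, \emph{J. Appl. Math. Mech.} 48 (1984), 665--672.

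\bibitem{VY} A. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier-Stokes equations with density dependent viscous coefficient, \emph{Commun. Math. Sci.} 14 (2016), 2215--2228.

\bibitem{ZZ} L. Zhang and H. Zhao, Stability of viscous shock waves of the compressible Navier-Stokes system with large initial perturbations, arXiv:2611.29329.

\end{thebibliography}

\end{document}
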